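\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\WK}{W\!K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{\textsc{On the inverse problem\\ for wild and tame kernels}}
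\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $p$ be any prime. We prove that every inclusion $A\subseteq B$ of finite abelian $p$-groups is the $p$-part of the inclusion $\WK_2(F)\subseteq K_2(o_F)$ of the wild kernel in the tame kernel, for infinitely many number fields $F$. For odd $p$ we prove the corresponding statement for Iwasawa modules. It follows that the layers of a cyclotomic tower at which the inclusion fails to split can form any finite set. It also follows that, for given $n$ and almost all $p$, the $p$-parts of $K_2(o_F),K_4(o_F),\dots,K_{2n}(o_F)$ can be prescribed independently.
\end{abstract}

\section{Introduction and notations}

Let $F$ be a number field with ring of integers $o_F$ and let $p$ be a prime. The tame kernel $K_2(o_F)$ is a finite abelian group, and the wild kernel $\WK_2(F)$ is the subgroup on which every Hilbert symbol vanishes. If $p$ is odd or $F$ is totally imaginary, Moore's reciprocity law provides an exact sequence of $p$-primary parts
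\begin{equation}\label{moore}
0\to \WK_2(F)\{p\}\to K_2(o_F)\{p\}\to \bigoplus_{v\mid p}\mu(F_v)\{p\}\to\mu(F)\{p\}\to 0 .
\end{equation}
The last two terms are elementary. Thus the tame kernel is determined by the wild kernel and by an extension class. Caputo and Movahhedi \cite{CM} began the study of this class. For odd $p$ they gave Iwasawa theoretical conditions for it to vanish and a criterion in terms of class groups, and for $p=3$ they found quadratic fields of both split and non-split type. There are also tables of tame and wild kernels \cite{BG,BeG}, and results producing tame kernels of order divisible by $p$ (see \cite{Ki} and its references). To our knowledge, it was not known which groups can occur on the left of (\ref{moore}), let alone which extensions. We answer both questions (Theorem \ref{allp}).

\begin{quote}\itshape
For every prime $p$, every finite abelian $p$-group $B$ and every subgroup $A\subseteq B$, there are infinitely many number fields $F$ with an isomorphism $K_2(o_F)\{p\}\cong B$ which carries $\WK_2(F)\{p\}$ onto $A$.
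\end{quote}

So (\ref{moore}) obeys no general structure theorem. Indeed the classification of the pairs $A\subseteq B$ is of wild representation type already in exponent $p^7$ (see \cite{RS}).

For odd $p$ the result is deduced from a statement about the whole cyclotomic tower. Let $\G=\Gal(\Q(\mu_{p^\infty})/\Q)$ and suppose $F\cap\Q(\mu_{p^\infty})=\Q$. Poitou--Tate duality gives an exact sequence of $\zp[\![\G]\!]$-modules
\begin{equation}\label{iw}
0\to X'_F\to \T_F\to\bigoplus_{v\mid p}\zp[\G/D_v]\to\zp\to0 ,
\end{equation}
where $X'_F$ is the completely split Iwasawa module of $F(\mu_{p^\infty})$ and $\T_F$ is an Iwasawa cohomology group (see the notations below). The wild and tame kernels in $K_{2i-2}$, at all layers, are obtained by codescent from the $\omega^{1-i}$-eigenspace of (\ref{iw}). Theorem \ref{main} says that, in any set of nontrivial eigenspaces for which there is a suitable starting field, $X'_F$ can be any finite module and the extension class can be arbitrary. For $K_2$ the field $\Q(\sqrt{-1})$ is a starting field for every odd $p$.

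The closest earlier results concern class groups. Yahagi \cite{Ya} realized every finite abelian $p$-group as a $p$-class group. Ozaki constructed $\zp$-extensions with any given finite Iwasawa module \cite{Oz1}, and number fields with any given finite $p$-class tower group \cite{Oz2}. The latter proof was simplified by Hajir, Maire and Ramakrishna \cite{HMR}; see \cite{KO,Ka} for recent constructions of Galois modules. The plan of Sections \ref{stab} and \ref{emb} is taken from \cite{Oz2,HMR}. One makes base changes which increase the supply of units without altering the group under study. One then solves an embedding problem with tame ramification, and absorbs that ramification in a further base change.

That plan does not suffice here, because of the roots of unity. To have $A\neq B$, some $p$-adic completions of $F$ must contain $\mu_p$, and cyclic extensions of degree $p$ never bring this about. Nor can we adjoin $\mu_p$ globally: if $p$ is irregular, no field containing $\mu_p$ has trivial $p$-primary wild kernel (Remark \ref{irreg}). The main new step, in Section \ref{kum}, is to produce local roots of unity by a non-Galois extension $F(\sqrt[p]{a})$. Its Selmer group has a filtration which involves every eigenspace, the irregular ones included. This filtration is familiar from the study of class groups of pure fields \cite{CE,SS}. We show that $F$ and $a$ can be chosen so that none of its graded pieces survives. The extension class is then prescribed through local conditions at a set of $p$-adic places of small total degree.

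The prime $2$ is treated in Section \ref{two}, for $K_2$ only. Section \ref{ex} contains the applications to higher $K$-groups and to the splitting along the cyclotomic tower. We control one prime $p$ at a time, the degree of $F$ grows with $B$, and the twists $i\equiv1\pmod{p-1}$ are not covered for odd $p$.

\subsection*{Notations}

\begin{tabular}{lp{0.76\textwidth}}
$\G$ & $\Gal(\Q(\mu_{p^\infty})/\Q)$; for odd $p$, $\G=\Delta\times\Gamma$ with $\#\Delta=p-1$;\\
$\Gamma_n$, $\G_n$ & $\Gamma^{p^n}$ and $\Delta\times\Gamma_n$;\\
$M^{[j]}$, $M^J$ & eigenspace of $M$ for the power $\omega^j$ of the Teichm\"uller character, and $\bigoplus_{j\in J}M^{[j]}$;\\
$F_n$ & $n$-th layer of the cyclotomic $\zp$-extension of $F$;\\
$r_2(F)$ & number of complex places of $F$;\\
$G_v$, $D_v$ & absolute Galois group of $F_v$, and its image in $\G$;\\
$X'_F$ & Galois group of the maximal unramified abelian pro-$p$-extension of $F(\mu_{p^\infty})$ in which the $p$-adic places split completely;\\
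$\T_F$ & $\varprojlim_n H^2_{\acute et}(o_{F(\mu_{p^n})}[1/p],\zp(1))$.
\end{tabular}

\medskip
For odd $p$ and $i\geq2$ we identify $K_{2i-2}(o_F)\{p\}$ with $H^2_{\acute et}(o_F[1/p],\zp(i))$. This is due to Tate \cite{Ta} for $i=2$, and follows from the Rost--Voevodsky theorem in general \cite[Chapter VI]{We}. The wild kernel $\WK_{2i-2}(F)\{p\}$ is the kernel of localization at the $p$-adic places. Dimensions are taken over $\fp$.

\section{Background}

Until the end of Section \ref{emb}, the prime $p$ is odd and $F\cap\Q(\mu_{p^\infty})=\Q$. We fix a nonempty subset $J\subseteq\Z/(p-1)$ with $0\notin J$ and put $R=\zp[\![\G]\!]^J$. This ring is a product of copies of $\Lambda=\zp[\![\Gamma]\!]$. Its radical is denoted $\m$, and its simple modules are the $\fp(j)$ with $j\in J$. We view $R$-modules as Galois modules through $\G$. The $J$-part of (\ref{iw}) is
\begin{equation}\label{iwJ}
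0\to (X'_F)^J\to \T_F^J\to\bigoplus_{v\mid p}\zp[\G/D_v]^J\to0 ,
\end{equation}
and a place with $\Delta\subseteq D_v$ contributes nothing to the last term. The following is known (\cite{Sc}, \cite[Corollary 2.7]{KM}; see also \cite[Sections 2 and 4]{CM}).

\begin{prop}\label{codesc}
Let $i\geq2$ with $1-i\in J$, and let $n\geq0$. The functor $M\mapsto M(i-1)_{\G_n}$ turns the first map of (\ref{iwJ}) into the inclusion $\WK_{2i-2}(F_n)\{p\}\subseteq K_{2i-2}(o_{F_n})\{p\}$.
\end{prop}

We shall work on the dual side. Let $S$ be a finite set of finite places of $F$. Let $P$ be the set of $p$-adic places outside $S$, which we assume nonempty, and put $\Sigma=S\cup P$. In an extension of $F$, the same letters denote the sets of places above these. Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\Sigma$ and infinity, with Galois group $G_\Sigma$.

For a finite $p$-primary $G_\Sigma$-module $M$, consider the pairs $(c,(m_v)_{v\in P})$, where $c:G_\Sigma\to M$ is a cocycle and $c(\sigma)=(\sigma-1)m_v$ for $\sigma\in G_v$. Let $\HH_S(F,M)$ be the group of such pairs modulo those of the form $(\sigma\mapsto(\sigma-1)m,(m)_v)$. There is an exact sequence
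\begin{multline}\label{rel}
0\to H^0(F,M)\to\bigoplus_{v\in P}H^0(F_v,M)\to\HH_S(F,M)\\ \to H^1(G_\Sigma,M)\to\bigoplus_{v\in P}H^1(F_v,M).
\end{multline}
Let $\mathcal C$ be the group of locally constant $\Z$-valued functions on the places of $F_\Sigma$ above $P$, modulo constants. Then $\HH_S(F,M)=(\mathcal C\otimes M)^{G_\Sigma}$: a function $f$ gives the cocycle $\sigma f-f$, and $m_v$ is its value at the chosen place above $v$. Hence $\HH_S(F,-)$ is left exact. Moreover, for a finite extension $L/F$ inside $F_\Sigma$,
\begin{equation}\label{desc}
\HH_S(L,M)=\HH_S(F,\mathrm{Ind}_L^FM),\qquad \HH_S(L,M)^{\Gal(L/F)}=\HH_S(F,M),
\end{equation}
the second equality being for $L/F$ Galois.

\begin{lemma}\label{dual}
Take $S=\emptyset$ and let $M$ be a finitely generated $R$-module. A pair $(c,(m_v))$ with values in $M$ defines, functorially in $M$, an $R$-homomorphism $\T_F^J\to M$ whose restriction to $(X'_F)^J$ is induced by $c$. If $c=0$, it factors through the last term of (\ref{iwJ}) and sends the trivial coset at $v$ to $m_v$.
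\end{lemma}
\begin{proof}
By passing to the limit we may assume $M$ finite. The group $\HH_\emptyset$ is the compactly supported $H^1$ of the ring of $p$-integers. By global duality \cite[II.2--3]{Mi}, $\T_F$ is therefore the Pontryagin dual of $\HH_\emptyset(F(\mu_{p^\infty}),\Q_p/\zp)$, and (\ref{iw}) is obtained by dualizing (\ref{rel}) over $F(\mu_{p^\infty})$. Left exactness gives $\HH_\emptyset(F(\mu_{p^\infty}),M)=\Hom(\T_F,M)$. Now take $\G$-invariants.
\end{proof}

\begin{defi}
The pair $(F,S)$ is \emph{admissible} if $P\neq\emptyset$ and $D_v=\G$ for every $v\in P$. In that case $X_S(F)$ denotes the $J$-part of the Galois group of the maximal abelian pro-$p$-extension of $F(\mu_{p^\infty})$ which is unramified outside $S$ and completely split above $P$. We put
$$d(F,S)=\dim X_S(F)/\m,\qquad u(F,S)=r_2(F)-\#S-\sum_{v\in S,\ v\mid p}[F_v:\Q_p].$$
\end{defi}

Admissibility implies $F\cap\Q(\mu_{p^\infty})=\Q$. For every finite extension $L/F$ we clearly have
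\begin{equation}\label{ugrow}
u(L,S)\geq[L:F]\,u(F,S).
\end{equation}

Let $(F,S)$ be admissible for the rest of this section. The $R$-module $X_S(F)$ is finitely generated. A finite $R$-module $M$ has $M^\Delta=0$, so that $H^*(\G,M)=0$. By (\ref{rel}) and inflation--restriction,
\begin{equation}\label{rep}
\HH_S(F,M)=\Hom_R(X_S(F),M),
\end{equation}
and this is the subgroup of $H^1(G_\Sigma,M)$ of classes trivial at $P$.

For any $j\in\Z/(p-1)$, write $H_j=H^1(G_\Sigma,\fp(j))$ and $\HH_S(j)=\HH_S(F,\fp(j))$. The map $\HH_S(j)\to H_j$ is injective if $j\ne0$. For $j=0$ its kernel has dimension $\#P-1$ and consists of the classes of the pairs $(0,(m_v))$. Let $\DD_S(j)\subseteq H_j$ be the subspace of classes trivial at all places of $S$. Let $\kappa\in H_0$ be a character which cuts out $F_1$.

\begin{lemma}\label{euler}
We have $\dim\DD_S(j)\geq u(F,S)$ for every $j$, with strict inequality for $j=0$.
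\end{lemma}
\begin{proof}
Write $h^0(j)$ and $h^0_v(j)$ for the dimensions of the global and local invariants of $\fp(j)$. The Greenberg--Wiles formula \cite[8.7.9]{NSW} and the local Euler characteristic formula give
$$\dim\DD_S(j)\geq h^0(j)-h^0(1-j)+\sum_{v\in P}\big([F_v:\Q_p]+h_v^0(1-j)\big)-\sum_{v\in S\text{ or }v\mid\infty}h^0_v(j).$$
As $P\neq\emptyset$, the right-hand side is at least $h^0(j)+u(F,S)$.
\end{proof}

Fix a generator of $\mu_p$; it identifies each $\fp(j)$ with $\fp$ over $F(\mu_p)$. An \emph{auxiliary prime} is a prime $\ell\notin\Sigma$ of $F$ which splits completely in $F(\mu_p)$, together with a place of $\overline F$ above it. Evaluation at Frobenius defines a linear form $\varphi_\ell$ on each $H_j$. Another place above $\ell$ changes each of these forms by a nonzero scalar. For a suitable generator $\tau_\ell$ of tame inertia, the local Tate pairing is $\langle c,y\rangle_\ell=c(\tau_\ell)\varphi_\ell(y)$ when $y$ is unramified at $\ell$. So, for a finite set $T$ of auxiliary primes, the reciprocity law reads
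\begin{equation}\label{rec}
\sum_{v\in\Sigma}\langle c,y\rangle_v+\sum_{\ell\in T}c(\tau_\ell)\varphi_\ell(y)=0\qquad\big(c\in H^1(G_{\Sigma\cup T},\fp(j)),\ y\in H_{1-j}\big).
\end{equation}
In particular
\begin{equation}\label{rec2}
\sum_{\ell\in T}c(\tau_\ell)\varphi_\ell=0\ \text{ on }\DD_S(1-j),\quad\text{for every }c\in\HH_{S\cup T}(j).
\end{equation}

\begin{lemma}\label{cheb}
\begin{enumerate}
\item[(a)] Given linear forms $f_j$ on the spaces $H_j$, there are infinitely many auxiliary primes $\ell$ with $\varphi_\ell=f_j$ on $H_j$ for all $j$. If $f_0(\kappa)\neq0$, then $D_\ell=\Gamma$. If $f_0(\kappa)=0$, we may require $\mathrm N\ell\equiv1\pmod{p^r}$ for any given $r$.
\item[(b)] Let $x_v\in H^1(F_v,\fp(j))$ for $v\in\Sigma$, and put $\lambda=\sum_{v\in\Sigma}\langle x_v,-\rangle_v$. Suppose that $\lambda+\sum_{\ell\in T}a_\ell\varphi_\ell=0$ on $H_{1-j}$, with $a_\ell\in\fp$. Then some $x\in H^1(G_{\Sigma\cup T},\fp(j))$ has the localizations $x_v$ and satisfies $x(\tau_\ell)=a_\ell$ for all $\ell\in T$.
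\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the maximal elementary abelian $p$-extension of $F(\mu_p)$ inside $F_\Sigma$. Restriction identifies $\bigoplus_jH_j$ with the dual of $\Gal(E/F(\mu_p))$, and $E\cap F(\mu_{p^\infty})=F(\mu_{p^2})$. So (a) follows from Chebotarev's theorem. By Poitou--Tate duality, the image of $H^1(G_{\Sigma\cup T},\fp(j))$ in
$$\bigoplus_{v\in\Sigma}H^1(F_v,\fp(j))\oplus\bigoplus_{\ell\in T}H^1(F_\ell,\fp(j))/H^1_{ur}(F_\ell,\fp(j))$$
is the annihilator of $H_{1-j}$. This is (b).
\end{proof}

All our extensions of degree $p$ will come from the next lemma.

\begin{lemma}\label{select}
Let $\epsilon\in\{0,1\}$ and let $\chi_v\in H^1(F_v,\fp(\epsilon))$ for $v\in\Sigma$. Let $t\geq1$, and for each $j$ let $C_j,U_j\subseteq H_j$ be subspaces with $\dim C_j<t\leq\dim U_j$. Then there are a set $T=\{\ell_1,\dots,\ell_t\}$ of auxiliary primes and a class $\chi\in H^1(G_{\Sigma\cup T},\fp(\epsilon))$, with localizations $\chi_v$ and ramified at every prime of $T$, such that for every $j$:
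\begin{enumerate}
\item[(i)] no nonzero element of $C_j$ is killed by all the $\varphi_\ell$, $\ell\in T$;
\item[(ii)] $\varphi_{\ell_1},\dots,\varphi_{\ell_{t-1}}$ are linearly independent on $U_j$, and if $j\neq1-\epsilon$ so are $\varphi_{\ell_1},\dots,\varphi_{\ell_t}$.
\end{enumerate}
If $\epsilon=0$, $C_0=0$ and $\kappa\notin U_0$, we may also require $\mathrm N\ell\equiv1\pmod{p^r}$ for all $\ell\in T$.
\end{lemma}
\begin{proof}
Two subspaces of the same dimension in a finite-dimensional space have a common complement. Hence, for $t'=t$ or $t-1$, there is a linear map $H_j\to\fp^{t'}$ which is injective on $C_j$ and surjective on $U_j$. For $j\neq1-\epsilon$ take $t'=t$. For $j=1-\epsilon$ take $t'=t-1$, and add a last coordinate so that the sum of the $t$ coordinates is $-\sum_v\langle\chi_v,-\rangle_v$. In the situation of the last sentence, choose the map on $H_0$ so that it kills $\kappa$. Now apply both parts of Lemma \ref{cheb}.
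\end{proof}

\section{Stability of Iwasawa modules via Galois descent}\label{stab}

In this section we find cyclic extensions which have prescribed local behaviour and leave a given finite quotient of $X_S(F)$ unchanged. Let $\fa\subseteq\m$ be an open ideal of $R$, let $e$ be the length of $R/\fa$, and put $\overline X_S(F)=X_S(F)/\fa X_S(F)$. Let $(F,S)$ be admissible, and write $u=u(F,S)$ and $d=d(F,S)$.

\begin{lemma}\label{absorb}
For each $j\in J$ there is a subspace $U_{1-j}\subseteq\DD_S(1-j)$, not containing $\kappa$ and of dimension at least $u-(e-1)d$, with the following property. If $T$ is a finite set of auxiliary primes whose forms $\varphi_\ell$ are independent on $U_{1-j}$, then $\overline X_{S\cup T}(F)^{[j]}=\overline X_S(F)^{[j]}$.
\end{lemma}
\begin{proof}
For any $T$, the kernel $I_T$ of the surjection $\overline X_{S\cup T}(F)\to\overline X_S(F)$ is generated over $R$ by the images of the $\tau_\ell$. To $h\in\Hom_R(I_T,\fp(j))$ attach the form $\sum_{\ell\in T}h(\tau_\ell)\varphi_\ell$ on $\DD_S(1-j)$, and let $\Theta_T$ be the space of forms so obtained. By (\ref{rep}) and (\ref{rec2}), the form is zero when $h$ extends to $\overline X_{S\cup T}(F)$. Therefore
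$$\dim\Theta_T\leq\dim\mathrm{Ext}^1_{R/\fa}(\overline X_S(F),\fp(j))\leq(e-1)d .$$
The second inequality holds because a projective cover of $\overline X_S(F)$ over $R/\fa$ has length at most $ed$, so its kernel has length at most $(e-1)d$.

The spaces $\Theta_T$ increase with $T$, so their union satisfies the same bound. Let $U_{1-j}$ be the common kernel of this union; if it contains $\kappa$, replace it by a hyperplane which does not. Lemma \ref{euler} gives the required dimension. If $I_T^{[j]}\neq0$, there is an $h\neq0$, and it yields a nontrivial relation between the $\varphi_\ell$ on $U_{1-j}$.
\end{proof}

Call a character $\chi_v\in H^1(F_v,\fp)$ at a $p$-adic place \emph{neutral} if it does not factor through $D_v$. In a cyclic extension with this local character, $v$ has a single place above it and $D_v$ is unchanged. The characters which factor through $D_v$ form a line, and $\dim H^1(F_v,\fp)\geq2$. So there are neutral characters outside any given line. A cyclic extension of degree $p$ is \emph{neutral} if its character is neutral at every $p$-adic place.

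\begin{teo}\label{stable}
Suppose that $u>ed$. For $v\in\Sigma$ let $\chi_v\in H^1(F_v,\fp)$, and assume that $\chi_v$ is zero or neutral when $v\in P$. Then there is a cyclic extension $L/F$ of degree $p$, given by a character with these localizations, such that $(L,S)$ is admissible and the natural map $\overline X_S(L)\to\overline X_S(F)$ is an isomorphism.
\end{teo}
\begin{proof}
Let $M=\Hom(R/\fa,\Q_p/\zp)$, with $R$ acting by $(af)(x)=f(ax)$. For a finitely generated $R$-module $Z$, the group $\Hom_R(Z,M)$ is then the dual of $Z/\fa Z$. The $\m$-torsion of $M$ is $\bigoplus_{j\in J}\fp(j)$. Choose $r$ such that $p^{r-1}M=0$ and the Galois action on $M$ is trivial over $F(\mu_{p^r})$.

Apply Lemma \ref{select} with $\epsilon=0$, $t=d+1$ and $\mathrm N\ell\equiv1\pmod{p^r}$. For $j\in J$ we take $C_j=\HH_S(j)$ and the space $U_{1-j}$ of Lemma \ref{absorb}. The other $C_j$ are zero, and the other $U_j$ are any subspaces of dimension $t$ not containing $\kappa$. Let $L$ be the field cut out by $\chi$ and let $G=\Gal(L/F)$. The pair $(L,S)$ is admissible by the assumption at $P$. Since $0\notin J$, property (ii) gives
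\begin{equation}\label{abs}
\overline X_{S\cup T}(F)=\overline X_S(F).
\end{equation}

Each $\ell\in T$ is totally ramified in $L$; write $L_\ell$ for the completion. Consider the $R[G]$-linear localization map
$$\rho:\HH_{S\cup T}(L,M)\to\bigoplus_{\ell\in T}H^1(L_\ell,M)=\bigoplus_{\ell\in T}\Hom(L_\ell^\times,M).$$
We claim that $\rho$ is injective. Otherwise its kernel contains some $c\neq0$ which is fixed by $G$, is killed by $\m$ and lies in one eigenspace $j\in J$. By (\ref{desc}) and (\ref{abs}), $c$ belongs to $\HH_S(j)=C_j$. At $\ell\in T$ it is unramified and dies in a totally ramified extension, so $\varphi_\ell(c)=0$. This contradicts (i).

Next, $G$ acts trivially on $L_\ell^\times/p^{r-1}$. Indeed it acts trivially on the residue field, and it multiplies a suitable uniformizer by $p$-th roots of unity, which are $p^{r-1}$-th powers in $F_\ell$. So $G$ acts trivially on the target of $\rho$, and hence on its source. By (\ref{desc}) we get $\HH_{S\cup T}(L,M)=\HH_{S\cup T}(F,M)$. Dually, $\overline X_{S\cup T}(L)\to\overline X_S(F)$ is an isomorphism. It factors through the quotient $\overline X_S(L)$, and the theorem follows.
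\end{proof}

\begin{remark}\label{zero}
Take $\fa=\m$. If $X_S(F)=0$ and $u(F,S)\geq1$, the theorem and Nakayama's lemma give $X_S(L)=0$. By (\ref{ugrow}), a sequence of neutral extensions makes $u$ as large as we like while keeping $X_S=0$.
\end{remark}

\section{Local roots of unity via Kummer extensions}\label{kum}

\begin{defi}
A \emph{starting field} for $J$ is a number field $k$ with a complex place, such that $D_v=\G$ for all $v\mid p$ and $(X'_k)^J=0$.
\end{defi}

By Proposition \ref{codesc} and Nakayama's lemma, $(X'_k)^{[1-i]}=0$ if and only if $\WK_{2i-2}(k)\{p\}=0$. In this section we fix a starting field $k$ and integers $n_1,\dots,n_s\geq0$, where $s\geq0$. Our goal is to create $p$-adic places with decomposition groups $\Gamma_{n_1},\dots,\Gamma_{n_s}$ without creating any wild kernel.

Let $\epsilon$, $T$ and $\chi$ be as in Lemma \ref{select}, and represent $\chi$ by a cocycle. The group $G_{\Sigma\cup T}$ acts on the set $\fp$ by $\sigma x=\omega^\epsilon(\sigma)x+\chi(\sigma)$. The action is transitive because $\chi$ is ramified at $T$. Let $L_\chi$ be the extension of degree $p$ fixed by the stabilizer of $0$. It is cyclic if $\epsilon=0$, and of the form $F(\sqrt[p]{a})$ if $\epsilon=1$.

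\begin{lemma}\label{filt}
The space $\HH_{S\cup T}(L_\chi,\fp(j))$ has a filtration with graded pieces
$$\gr_m\subseteq\HH_{S\cup T}(j-\epsilon m),\qquad 0\leq m\leq p-1.$$
For $m\geq1$, every $c\in\gr_m$ lifts to $\HH_{S\cup T}(F,E_m)$, where $E_m$ is the extension of $\fp(j-\epsilon m)$ by $\fp(j-\epsilon m+\epsilon)$ with class $-m\chi$. If moreover $c$ is unramified at $T$, then $\varphi_\ell(c)=0$ for all $\ell\in T$.
\end{lemma}
\begin{proof}
The module induced from $\fp$ is the space of functions on $\fp$. Let $V_m$ be the subspace of polynomials of degree at most $m$. From
$$\sigma\cdot x^m=\omega^{-\epsilon m}(\sigma)\big(x^m-m\chi(\sigma)x^{m-1}+\cdots\big)$$
we read off $V_m/V_{m-1}=\fp(-\epsilon m)$ and $(V_m/V_{m-2})(j)=E_m$. By (\ref{desc}) and left exactness, the spaces $\HH_{S\cup T}(F,V_m(j))$ form the required filtration. Finally, a class which lifts to $E_m$ satisfies $\chi\cup c=0$. At $\ell\in T$ this reads $\chi(\tau_\ell)\varphi_\ell(c)=0$.
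\end{proof}

When $\epsilon=1$, every twist appears in this filtration. We therefore first pass to a field in which all the spaces $\HH_S(j)$ are small compared with $u(F,S)$. (A comparison between $r_2$ and class groups over $\mu_p$ is also needed in \cite{Oz2}.)

\begin{prop}\label{prep}
There are an extension $F/k$ of $p$-power degree and a set $S=\{v_1,\dots,v_s\}$ of $p$-adic places of $F$, with $(F,S)$ admissible, such that:
\begin{enumerate}
\item[(a)] $X_S(F)=0$, and $D_{v_a}=\G_{n_a}$ for $1\leq a\leq s$;
\item[(b)] for each $v\in P$ there is a character $\eta_v\in H_0$ which is nontrivial at $v$ and trivial at all other $p$-adic places;
\item[(c)] $\dim\HH_S(j)<u(F,S)-\#P$ for every $j\in\Z/(p-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the set $S$.} Starting from $(k,\emptyset)$, apply Theorem \ref{stable} $m$ times with $\fa=\m$ and all $\chi_v=0$. We get a field $F$ with $X_\emptyset(F)=0$ and $r_2(F)\geq p^m$. It has at least $p^m$ places above $p$, each of local degree at most $[k:\Q]$. Let $S'$ be a set of $s$ of them. For $j\in J$, the space $\HH_{S'}(j)$ injects into $\bigoplus_{v\in S'}H^1(F_v,\fp(j))$. So $d(F,S')$ is bounded independently of $m$, while $u(F,S')$ tends to infinity.

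For large $m$, Theorem \ref{stable} thus applies to $(F,S')$. It gives an extension $L/F$, split at all $p$-adic places, with $\HH_{S'}(L,\fp(j))=\HH_{S'}(F,\fp(j))$ for $j\in J$. Let $S$ consist of one place of $L$ above each place of $S'$. A class in $\HH_S(L,\fp(j))$ then comes from $F$. Above each $v\in S'$ it is trivial at some place, whose completion is $F_v$. So it comes from $\HH_\emptyset(F,\fp(j))=0$. Renaming $L$ as $F$, we have $X_S(F)=0$ and $u(F,S)\geq1$.

In the remaining steps no $p$-adic place splits, so $\#S$ and $\#P$ stay fixed.

\emph{Step 2: property (a).} If $D_v=\G_n$, a nonzero local character which factors through $D_v$ replaces $D_v$ by $\G_{n+1}$. Apply Remark \ref{zero} repeatedly, using such a character $n_a$ times at $v_a$ and neutral characters in all other cases. This gives (a). After further neutral extensions we also have $u(F,S)>\#P$.

\emph{Step 3: property (b).} For $v\in P$ choose $x_v\neq0$ in $H^1(F_v,\fp)$. Choose distinct auxiliary primes $\ell_v$ with $\varphi_{\ell_v}=-\langle x_v,-\rangle_v$ on $H_1$, and such that the $\varphi_{\ell_v}$ are independent on $\DD_S(1-j)$ for each $j\in J$. This is possible by Lemmas \ref{euler} and \ref{cheb}(a), since $0\notin J$. Lemma \ref{cheb}(b) gives a character $\eta_v$, unramified outside $p$ and $\ell_v$, which is $x_v$ at $v$ and is trivial at the other $p$-adic places.

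Put $S^+=S\cup\{\ell_v:v\in P\}$. Then $X_{S^+}(F)=0$ by (\ref{rec2}), and $u(F,S^+)\geq1$. Apply Theorem \ref{stable} to $(F,S^+)$ to get a neutral extension $L$, ramified at every $\ell_v$, with $\chi_v\notin\fp x_v$ for $v\in P$. Over $L$ the character $\eta_v$ becomes unramified above $\ell_v$ and stays nontrivial above $v$. So $(L,S)$ satisfies (a) and (b).

\emph{Step 4: property (c).} Suppose that $(F,S)$ satisfies (a) and (b) and that $u=u(F,S)\geq1$. Put $h_j(F)=\dim\HH_S(j)$. Apply Lemma \ref{select} with $\epsilon=0$, $t=u$ and $U_j=\DD_S(j)$. For $C_j$ take a subspace of the image of $\HH_S(j)$ in $H_j$, of the largest dimension allowed. Then
$$\dim C_j\geq\min(h_j(F),u)-\#P.$$
Take all $\chi_v$ neutral, and not proportional to $\eta_v$ for $v\in P$. Let $L=L_\chi$.

By (ii) and (\ref{rec2}), $\HH_S(j)$ equals $\HH_{S\cup T}(j)$ if $j\neq0$, and has codimension at most $1$ in it if $j=0$. Lemma \ref{filt} then gives $X_S(L)=0$, so $L$ still satisfies (a) and (b). By the same lemma and (i), for $m\geq1$ the space $\gr_m$ meets a lift of $C_j$ to $\HH_S(j)$ trivially. Therefore
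$$h_j(L)\leq p\,(h_j(F)+1)-(p-1)\dim C_j .$$

Repeat this construction indefinitely. By (\ref{ugrow}), $u(F,S)/[F:\Q]$ stays above some $\delta>0$ along the tower. With $\alpha(F)=h_j(F)/[F:\Q]$ we obtain
$$\frac{p-1}{p}\min(\alpha(F),\delta)\leq\alpha(F)-\alpha(L)+\frac{1+\#P}{[F:\Q]}.$$
The right-hand sides have bounded partial sums along the tower. Hence $\alpha$ tends to $0$, for each $j$, and (c) holds at all sufficiently high stages.
\end{proof}

One Kummer extension now gives the fields we need.

\begin{teo}\label{base}
There are an extension $L/k$ of $p$-power degree and a set $S$ of $2s$ places of $L$ above $p$, such that $(L,S)$ is admissible, $X_S(L)=0$ and $u(L,S)\geq1$. The groups $D_w$, $w\in S$, are $\Gamma_{n_1},\dots,\Gamma_{n_s},\G_{n_1},\dots,\G_{n_s}$.
\end{teo}
\begin{proof}
Let $(F,S)$ be as in Proposition \ref{prep}. For $v\in S$ put $\chi_v=0$. For $v\in P$ choose $\chi_v\in H^1(F_v,\fp(1))$ with $\langle\chi_v,\eta_v\rangle_v\neq0$. The characters $\eta_v$ lie in $\DD_S(0)$, and they show that the forms $\lambda_v=\langle\chi_v,-\rangle_v$, $v\in P$, are independent on $\DD_S(0)$. Let $U_0\subseteq\DD_S(0)$ be their common kernel, and put $U_j=\DD_S(j)$ for $j\neq0$. Let $C_j$ be the whole image of $\HH_S(j)$ in $H_j$. By (c) we may apply Lemma \ref{select} with $\epsilon=1$ and $t=u(F,S)-\#P$. Put $L=L_\chi$.

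For $v\in S$, the group $G_v$ fixes one point of $\fp$ and permutes the others transitively through $\omega$. So there are two places above $v$, with completions $F_v$ and $F_v(\mu_p)$. For $v\in P$, the group $G_v$ has no fixed point and its linear part is surjective, so it acts through the full affine group. There is then a single place above $v$. Its completion has degree $p$ and is not Galois over $F_v$, hence is linearly disjoint from $F_v(\mu_{p^\infty})$. So $(L,S)$ is admissible, with the stated decomposition groups, and $u(L,S)\geq1$ by (\ref{ugrow}).

It remains to prove that $X_S(L)=0$. We first make the following claim.
\begin{quote}
$(*)$ Let $y\in H^1(G_{\Sigma\cup T},\fp(1))$ have localization $w_v\chi_v$ at each $v\in P$, with $w_v\in\fp$. Then the $w_v$ have a common value $w$, and $y-w\chi$ is unramified at $T$.
\end{quote}
Choose $w$ such that $y'=y-w\chi$ is unramified at $\ell_t$. By (\ref{rec}),
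$$\sum_{v\in P}(w_v-w)\lambda_v+\sum_{i<t}y'(\tau_{\ell_i})\varphi_{\ell_i}=0\quad\text{on }\DD_S(0).$$
Restricting to $U_0$ and using (ii), we get $y'(\tau_{\ell_i})=0$ for all $i$. The independence of the $\lambda_v$ then gives $w_v=w$. This proves $(*)$.

It follows that $\HH_{S\cup T}(j)=\HH_S(j)$ for every $j$. For $j=1$ this is $(*)$ with all $w_v=0$, and for $j\neq1$ it follows from (ii) and (\ref{rec2}).

Now fix $j\in J$ and use Lemma \ref{filt}. We have $\gr_0\subseteq\HH_S(j)=0$. Let $m\geq1$ and $c\in\gr_m$. The image of $c$ in $H_{j-m}$ lies in $C_{j-m}$ and is killed by all $\varphi_\ell$, so it is zero by (i). Hence $c=0$, unless $m\equiv j\pmod{p-1}$. In that case $c$ is represented by a pair $(0,(w_v))$ with $w_v\in\fp$. A lift of $c$ to $E_m$ can be represented by a pair $(y,(\tilde w_v))$ which maps to $(0,(w_v))$. Then $y$ is a cocycle with values in $\fp(1)$, and $y(\sigma)=(\sigma-1)\tilde w_v$ on $G_v$. So the class of $y$ at $v$ is $-mw_v\chi_v$. By $(*)$ the $w_v$ are all equal, which means that $c=0$.

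All the graded pieces vanish. Thus $\HH_{S\cup T}(L,\fp(j))=0$ for every $j\in J$, and $X_S(L)=0$.
\end{proof}

\section{Realization via embedding problems}\label{emb}

We now build up the Iwasawa module one composition factor at a time, prescribing its behaviour at the places of $S$.

\begin{prop}\label{grow}
Let $0\to\fp(j)\to Y\to Y'\to0$ be an exact sequence of finite $R$-modules. Let $(F,S)$ be admissible, with $S$ a set of $p$-adic places. Let $\xi'\in\HH_S(F,Y')$ define an isomorphism $X_S(F)\cong Y'$. For $v\in S$, let $\xi_v\in H^1(F_v,Y)$ lift the localization of $\xi'$.

If $u(F,S)$ exceeds a bound depending only on $Y$, there are a neutral extension $L/F$ and a class $\xi\in\HH_S(L,Y)$ which defines an isomorphism $X_S(L)\cong Y$ and whose localizations at $S$ are the restrictions of the $\xi_v$.
\end{prop}
\begin{proof}
Let $\mathfrak b$ be the annihilator of $Y$. We use the notation of Section \ref{stab} with $\fa=\m\mathfrak b$, and assume that $u(F,S)\geq e\cdot\mathrm{length}(Y)+3$. The spaces $U_{1-j'}$, $j'\in J$, of Lemma \ref{absorb} then have dimension at least $2$.

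At every place, $\xi'$ has a local lift to $Y$. We take $\xi_v$ at $v\in S$, zero at $v\in P$, and an unramified class elsewhere. An element of $H^2(F,\fp(j))$ which is everywhere locally trivial is zero, as one sees by restricting to the Brauer group of $F(\mu_p)$. So $\xi'$ lifts to some $\xi_0\in H^1(F,Y)$. Let $\Sigma'\supseteq\Sigma$ be a finite set of finite places outside which $\xi_0$ is unramified. For $v\in\Sigma'$, choose $x_v\in H^1(F_v,\fp(j))$ such that $\xi_0+x_v$ is the chosen local lift, and put $\lambda=\sum_{v\in\Sigma'}\langle x_v,-\rangle_v$.

Put $a=-1-\lambda(\kappa)$ if $j=1$, and $a=0$ otherwise. Apply Lemma \ref{cheb}(a), with $\Sigma'$ in place of $\Sigma$, to find distinct auxiliary primes $\ell_1,\ell_2$ such that
\begin{itemize}
\item $\varphi_{\ell_1}(\kappa)=\varphi_{\ell_2}(\kappa)=1$;
\item $\varphi_{\ell_1}\neq0$ on $U_{1-j}$, and $\lambda+a\varphi_{\ell_1}+\varphi_{\ell_2}=0$ on $H^1(G_{\Sigma'},\fp(1-j))$;
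\item $\varphi_{\ell_1}$ and $\varphi_{\ell_2}$ are independent on $U_{1-j'}$ for $j'\in J\setminus\{j\}$.
\end{itemize}
These conditions are compatible, by the choice of $a$ and because none of the $U_{1-j'}$ contains $\kappa$. Lemma \ref{cheb}(b) gives a class $x$ with localizations $x_v$ and with $x(\tau_{\ell_2})=1$. Put $S^+=S\cup\{\ell_1,\ell_2\}$ and $\xi=\xi_0+x$. Then $\xi$ lies in $\HH_{S^+}(F,Y)$, lifts $\xi'$ and has the localizations $\xi_v$ at $S$. It defines a map $Z=\overline X_{S^+}(F)\to Y$, which is surjective because $\xi(\tau_{\ell_2})$ generates $\fp(j)$.

Let $I$ be the kernel of $Z\to\overline X_S(F)\cong Y'$. By Lemma \ref{absorb}, $I$ lies in $Z^{[j]}$ and is generated over $R$ by $\tau_{\ell_2}$. The Frobenius at $\ell_2$ generates $\Gamma$ and multiplies $\tau_{\ell_2}$ by $\mathrm N\ell_2$. So $I$ is a cyclic group, and $\#(Z/pI)\leq p\,\#Y'=\#Y$. As $\xi$ kills $pI$, it induces an isomorphism $Z/pI\cong Y$.

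In particular $d(F,S^+)\leq\mathrm{length}(Y)$, so Theorem \ref{stable} applies to $(F,S^+)$. It gives a neutral extension $L/F$, ramified at $\ell_1$ and $\ell_2$, with $\overline X_{S^+}(L)\cong Z$. Under this isomorphism, the inertia groups above $\ell_1$ and $\ell_2$ generate $Rp\tau_{\ell_1}+Rp\tau_{\ell_2}=pI$. Hence the restriction of $\xi$ lies in $\HH_S(L,Y)$ and induces an isomorphism $X_S(L)/\m\mathfrak bX_S(L)\cong Y$. Since $\mathfrak bY=0$, this forces $\mathfrak bX_S(L)=\m\mathfrak bX_S(L)$. By Nakayama's lemma $\mathfrak bX_S(L)=0$, and so $X_S(L)\cong Y$.
\end{proof}

Together with Theorem \ref{base}, this gives our main result on Iwasawa modules.

\begin{teo}\label{main}
Let $p$ be odd and let $k$ be a starting field for $J$. Let $n_1,\dots,n_s\geq0$ and let
\begin{equation}\label{target}
0\to Y\to\B\to\bigoplus_{a=1}^s\zp[\G/\Gamma_{n_a}]^J\to0
\end{equation}
be any exact sequence of $R$-modules with $Y$ finite. Then there are infinitely many extensions $F/k$ of $p$-power degree, with $F\cap\Q(\mu_{p^\infty})=\Q$, for which the sequence (\ref{iwJ}) is isomorphic to (\ref{target}).
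\end{teo}
\begin{proof}
Start from the pair $(L,S)$ of Theorem \ref{base}. By Remark \ref{zero} we may assume that $u(L,S)$, and hence $[L:k]$, is as large as we wish. Let $w_a\in S$ be the place with group $\Gamma_{n_a}$. Let $b_{w_a}\in\B$ lift the image of the trivial coset in the $a$-th summand of (\ref{target}), and put $b_v=0$ at the other $p$-adic places. For every $v\mid p$, the formula $\xi_v(\sigma)=(\sigma-1)b_v$ defines a cocycle on $D_v$ with values in $Y$. Neutral extensions change neither the set of $p$-adic places nor the groups $D_v$, so they preserve these data.

Apply Proposition \ref{grow} successively to the quotients of $Y$ by the terms of a composition series, using the images of the $\xi_v$ as local classes. We obtain a field $F$ and a cocycle $\xi$ with values in $Y$, unramified outside $p$. It defines an isomorphism $X_S(F)\cong Y$ and is cohomologous to $\xi_v$ at every $v\mid p$. Since $\xi_v$ is trivial over $F_v(\mu_{p^\infty})$, this isomorphism factors through the quotient $(X'_F)^J$ of $X_S(F)$. So $\xi$ induces an isomorphism $(X'_F)^J\cong Y$.

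After changing each $b_v$ by an element of $Y$, we have $\xi(\sigma)=(\sigma-1)b_v$ on $G_v$. By Lemma \ref{dual}, the pair $(\xi,(b_v))$ defines a homomorphism $\T_F^J\to\B$ extending the isomorphism $(X'_F)^J\cong Y$. Only the places above the $w_a$ contribute to the last term of (\ref{iwJ}). The same lemma, applied to $\B/Y$, shows that the induced map between the last terms of (\ref{iwJ}) and (\ref{target}) is the identity. The five lemma concludes the proof.
\end{proof}

\begin{remark}
For $J=\{-1\}$, the module $\zp[\G/D_v]^J$ is nonzero only if $D_v=\Gamma_n$ for some $n$. Moreover $\Q(\sqrt{-1})$ is a starting field for every odd $p$, because $p$ is unramified in it and $K_2(\Z[\sqrt{-1}])=0$ (Tate's appendix to \cite{BT}). So in the eigenspace which governs $K_2$, the theorem determines all the sequences (\ref{iwJ}) whose first term is finite.
\end{remark}

\begin{cor}\label{simult}
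Let $2\leq n\leq p-1$ and suppose that there is a starting field for $J=\{1-i:2\leq i\leq n\}$. Let $C$ be a finite abelian $p$-group. For $2\leq i\leq n$, let $A_i\subseteq B_i$ be finite abelian $p$-groups with $B_i/A_i\cong C$. Then there are infinitely many number fields $F$ such that, for all these $i$, the inclusion $\WK_{2i-2}(F)\{p\}\subseteq K_{2i-2}(o_F)\{p\}$ is isomorphic to $A_i\subseteq B_i$.
\end{cor}
\begin{proof}
Write $C=\bigoplus_a\Z/p^{n_a+1}$ and put $Q_i=\bigoplus_a\zp[\G/\Gamma_{n_a}]^{[1-i]}$. Since $p\nmid i-1$, we have $Q_i(i-1)_\G\cong C$. Give $B_i$ the trivial action of $\G$, and let $\B_i$ be the fibre product of $Q_i$ and $B_i(1-i)$ over $C(1-i)$. It is an extension of $Q_i$ by $A_i(1-i)$. The sequence $A_i\to\B_i(i-1)_\G\to C\to0$ is exact, so the projection $\B_i(i-1)_\G\to B_i$ is an isomorphism. Now apply Theorem \ref{main} to $\B=\bigoplus_i\B_i$, and use Proposition \ref{codesc}.
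\end{proof}

\section{The prime 2}\label{two}

In this section $p=2$, except in Theorem \ref{allp}. Every dyadic place now contributes to (\ref{moore}), so we reduce $P$ to one place. On the other hand, the construction of Section \ref{kum} is not needed.

We take $R=\Z_2$ and $\m=2\Z_2$, and we let Galois act on $R$-modules by the inverse of the cyclotomic character. The groups $\HH_S(F,M)$ are defined as before, and (\ref{rel}), (\ref{desc}) and (\ref{ugrow}) still hold. We call $(F,S)$ \emph{admissible} if $F$ is totally imaginary, $P$ consists of a single place $\pp$, and $D_\pp=\G$. Then $\HH_S(F,M)$ is the group of classes in $H^1(G_\Sigma,M)$ which are trivial at $\pp$. Let $X_S(F)$ be the Pontryagin dual of $\HH_S(F,\Q_2/\Z_2)$. By left exactness (\ref{rep}) holds. Evaluation at $\tau_\ell$ defines elements of $X_{S\cup T}(F)$ which generate the kernel of the map to $X_S(F)$.

There is now a single space $H=H^1(G_\Sigma,\mathbb F_2)$, with its subspace $\DD_S$. The plane $W\subseteq H$ spanned by $-1$ and $2$ takes the place of $\kappa$. The proof of Lemma \ref{euler} gives $\dim\DD_S>u(F,S)$. The proof of Lemma \ref{cheb} shows that every form on $H$ is some $\varphi_\ell$, that we may require $\mathrm N\ell\equiv1\pmod{2^r}$ if the form kills $W$, and that part (b) holds. The proof of Lemma \ref{absorb} gives a subspace $U\subseteq\DD_S$ of dimension at least $u-(e-1)d$ with the property stated there.

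\begin{prop}\label{grow2}
With these conventions, Proposition \ref{grow} holds for $p=2$.
\end{prop}
\begin{proof}
We first show that Theorem \ref{stable} holds if $u$ is large in terms of $e$ and $d$, and $\chi_v$ is prescribed only for $v\in S$. Let $C=\HH_S(F,\mathbb F_2)$, the kernel of localization at $\pp$ on $H$. It has dimension $d$ and meets $W$ trivially. Choose $U'\subseteq U$ of dimension $d+3$ such that the sum $W+C+U'$ is direct. Then $W\oplus U'$ injects into $H^1(F_\pp,\mathbb F_2)$. By local duality we can choose $\chi_\pp$ so that $\lambda=\sum_{v\in\Sigma}\langle\chi_v,-\rangle_v$ vanishes on $W$ and is any given nonzero form on $U'$. There are more than four such forms, so we can take $\chi_\pp$ outside the image of $W$, that is, neutral.

Choose forms $f_1,\dots,f_d$ on $H$ which kill $W$, are independent on $C$, and together with $\lambda$ are independent on $U'$. Put $f_{d+1}=\lambda+f_1+\dots+f_d$. Realize these $d+1$ forms by a set $T$ of primes with $\mathrm N\ell\equiv1\pmod{2^r}$. Lemma \ref{cheb}(b) gives a character $\chi$ with the required localizations, ramified at all of $T$. The forms are independent on $U$, so (\ref{abs}) holds, and no nonzero element of $C$ is killed by all of them. From here on the proof of Theorem \ref{stable} applies without change.

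In the proof of Proposition \ref{grow}, omit $\ell_1$ and choose $\ell_2$ subject only to $\lambda+\varphi_{\ell_2}=0$. The kernel $I$ is generated by $\tau_{\ell_2}$ over $R=\Z_2$, hence is cyclic. The rest of that proof is unchanged.
\end{proof}

We can now treat all primes.

\begin{teo}\label{allp}
Let $p$ be any prime, let $B$ be a finite abelian $p$-group and let $A\subseteq B$ be a subgroup. There are infinitely many number fields $F$ with an isomorphism $K_2(o_F)\{p\}\cong B$ which carries $\WK_2(F)\{p\}$ onto $A$.
\end{teo}
\begin{proof}
For odd $p$, apply Corollary \ref{simult} with $n=2$ and $k=\Q(\sqrt{-1})$. Let $p=2$, and write $B/A=\bigoplus_{a=1}^s\Z/2^{e_a}$ with $e_a\geq1$.

\emph{Step 1: a first admissible pair with $X_S=0$.} If $s=0$, take $k=\Q(\mu_5)$ and $S=\emptyset$. Here $2$ is inert, the class number is $1$, and $u=2$.

If $s\geq1$, let $k_0=\Q(\theta)$ with $\theta^3+\theta^2+\theta+2=0$. Its discriminant is $-83$. We have $2=\pp\qq$, where $\qq=(\theta)$ has degree $1$ and $\pp$ has degree $2$. The Minkowski bound is less than $3$, so the class number is $1$. Hence the quadratic characters of $k_0$ unramified outside $2\infty$ are given by the $2$-units modulo squares, a space of dimension $4$.

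The elements $\theta$ and $\theta+1$ have norms $-2$ and $-1$, and $\theta\equiv2\pmod{16}$ in $k_{0,\qq}=\Q_2$. So their norms from $k_{0,\pp}$ to $\Q_2$ are congruent to $-1$ and $5$ modulo $8$, and are independent modulo squares. The elements $-1$ and $2$ have square local norms, and they are independent modulo squares in the unramified field $k_{0,\pp}$. Therefore $-1,2,\theta,\theta+1$ are independent modulo squares at $\pp$, and $\HH_{\{\qq\}}(k_0,\mathbb F_2)=0$.

Put $k=k_0(\sqrt{\theta+1})$ and $S=\{\qq\}$. The field $k$ is totally imaginary, because $\theta<-1$ at the real place. The extension $k/k_0$ is neutral at $\pp$ by the independence just proved, and at $\qq$ because $\theta+1\equiv3\pmod8$ there. So $(k,S)$ is admissible, and $X_S(k)=0$ by (\ref{desc}). Also $r_2(k)-[k_\qq:\Q_2]=1$.

\emph{Step 2: the local roots of unity.} Suppose that $(F,S)$ is admissible, with $S$ dyadic and $X_S(F)=0$. Then $H$ injects into $H^1(F_\pp,\mathbb F_2)$, and by Poitou--Tate duality it surjects onto $\bigoplus_{v\in S}H^1(F_v,\mathbb F_2)$. Any $\chi\in H\setminus W$ is neutral at $\pp$. By (\ref{desc}), it cuts out a field $L$ with $(L,S)$ admissible and $X_S(L)=0$.

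If $s\geq1$, first use characters which are neutral at $\qq$; these lie outside $W$. Each step doubles $r_2(F)-[F_\qq:\Q_2]$, so we reach $u\geq2$. Once $u\geq2$ we have $\dim\DD_S\geq3$, so any localizations at $S$ are attained by some $\chi\notin W$. We can therefore split places of $S$ one at a time, adjoin roots of unity to their completions, and make neutral extensions. In this way we reach $S=\{v_1,\dots,v_s\}$ with $D_{v_a}=1+2^{e_a}\Z_2$, with $X_S(F)=0$, and with $u(F,S)$ as large as we wish.

\emph{Step 3: the groups.} Let $b_{v_a}\in B$ lift the generator of the $a$-th summand of $B/A$, and put $b_\pp=0$. Then $\sigma\mapsto(\sigma-1)b_v$ is a cocycle on $D_v$ with values in $A$. As in the proof of Theorem \ref{main}, Proposition \ref{grow2} gives a field, again denoted $F$, and a pair $(\xi,(b_v))\in\HH_\emptyset(F,B)$. Here $\xi$ defines an isomorphism $X_S(F)\cong A$, and the $b_v$ have been changed by elements of $A$.

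Since $F$ is totally imaginary, $K_2(o_F)\{2\}=H^2_{\acute et}(o_F[1/2],\Z_2(2))$ by \cite{Ta}. Global duality identifies this group with the dual of $\HH_\emptyset(F,\Q_2/\Z_2)$, and (\ref{moore}) is obtained by dualizing (\ref{rel}). So our pair defines a homomorphism $\phi:K_2(o_F)\{2\}\to B$. Its composite with $B\to B/A$ is the localization map to $\bigoplus_{v\in S}\mu(F_v)\{2\}\cong B/A$. As $\mu(F_\pp)\{2\}=\mu(F)\{2\}$, this composite is surjective with kernel $\WK_2(F)\{2\}$.

Finally, $\WK_2(F)\{2\}$ is dual to the group of classes in $H^1(G_\Sigma,\Q_2/\Z_2)$ which are trivial at all dyadic places. It is therefore a quotient of $X_S(F)$, and the composite of the quotient map with $\phi$ is the isomorphism $\xi$. Thus $\phi$ maps $\WK_2(F)\{2\}$ isomorphically onto $A$, and $\phi$ is an isomorphism. The degree of $F$ can be made arbitrarily large, so there are infinitely many such fields.
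\end{proof}

\section{Examples}\label{ex}

Here $p$ is odd again. We first exhibit starting fields for the higher $K$-groups.

\begin{example}
Fix $n\geq2$. The groups $K_{2i-2}(\Z[\sqrt{-1}])$, $2\leq i\leq n$, are finite. So Corollary \ref{simult} applies with $k=\Q(\sqrt{-1})$ for all but finitely many $p$. Taking $C=0$, we see that for these $p$ the groups
$$K_2(o_F)\{p\},\ K_4(o_F)\{p\},\ \dots,\ K_{2n-2}(o_F)\{p\}$$
can be any $n-1$ finite abelian $p$-groups.

If $p$ is regular, one can take $n=p-1$. Indeed $k=\Q(\sqrt[p]{p})$ has complex places and a single $p$-adic place $v$, with $D_v=\G$. Each $k(\mu_{p^m})$ is a Galois $p$-extension of $\Q(\mu_p)$ ramified at only one prime, so its class number is prime to $p$ by \cite[Theorem 10.4]{Wa}. Hence $X'_k=0$, and Theorem \ref{main} applies to all nontrivial eigenspaces at once.
\end{example}

In \cite{CM} the splitting problem is compared across the layers of the cyclotomic tower. The next example shows that the answers at finitely many layers are independent of one another.

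\begin{example}
Let $\mathcal N$ be any finite set of nonnegative integers. We claim that there are infinitely many number fields $F$ such that
$$\WK_2(F_n)\{p\}\subseteq K_2(o_{F_n})\{p\}\ \text{ splits}\iff n\notin\mathcal N .$$
Take $J=\{-1\}$, so that $R\cong\Lambda$. Let $\gamma$ generate $\Gamma$, and put $g_n=\gamma^{p^n}-1$ and $\nu_n=g_n/g_0$. Set
$$Y=\bigoplus_{m\in\mathcal N}\Lambda/(g_m,p^{m+1}),\qquad y=(p^m)_{m\in\mathcal N}\in Y,\qquad \B=(Y\oplus\Lambda b)/(g_0b-y).$$
Then $\B$ is an extension of $\Lambda/g_0$ by $Y$, and Theorem \ref{main} realizes it with $s=1$ and $n_1=0$.

By Proposition \ref{codesc}, $K_2(o_{F_n})\{p\}\cong\B/(g_n+c_np^{n+1})\B$ for some $c_n\in\zp^\times$. This is an extension of $\Z/p^{n+1}$, generated by $b$, by the wild kernel, and in it $c_np^{n+1}b=-\nu_ny$. So it splits if and only if $\nu_ny$ vanishes in $Y/(g_n,p^{n+1})Y$. Consider the component $p^m\nu_n$ of index $m$. If $m>n$ it vanishes, since $p^{n+1}$ divides $p^m$. If $m<n$ it vanishes, since $\nu_n\equiv p^{n-m}\nu_m\pmod{g_m}$. If $m=n$ it is $p^n$ times the norm element of $(\Z/p^{n+1})[\Gamma/\Gamma_n]$, which is nonzero. This proves the claim.
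\end{example}

\begin{remark}\label{irreg}
For higher $K$-groups some hypothesis on $p$ is necessary. Let $i$ be even, $2\leq i\leq p-3$, and suppose that $p$ divides the $i$-th Bernoulli number. Then $(X'_\Q)^{[1-i]}$ is nonzero by Ribet's theorem, and hence infinite \cite[Proposition 13.28]{Wa}. For any number field $F$, the image of $X'_F$ in this module has finite index, so it is nonzero. Schneider's isomorphism \cite{Sc} and Nakayama's lemma then give $\WK_{2i-2}(F)\{p\}\neq0$. For instance, $691$ divides $\#\WK_{22}(F)$ for every $F$. The same argument shows that, if $p$ is irregular, $\WK_2(F)\{p\}\neq0$ whenever $\mu_p\subset F$.
\end{remark}

\end{document}
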